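\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\FJ}{\mathcal{FJ}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Isomorphism Conjecture in A-theory for solvable groups]{A short proof of the Isomorphism Conjecture in A-theory for solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that solvable groups satisfy the Isomorphism Conjecture in A-theory with coefficients and finite wreath products. The main step is to show that the Farrell--Hsiang method alone suffices for the groups $\BZ[w,\frac1w]\rtimes_w\BZ$ with $w$ algebraic.
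\end{abstract}

\maketitle

\section{Introduction}

The two standard methods for proving the Isomorphism Conjecture in K- and L-theory are both available in Waldhausen's A-theory. Ullmann--Winges \cite{UW} carried over the Farrell--Hsiang method \cite{BL,FH}. Enkelmann--L\"uck--Pieper--Ullmann--Winges \cite{ELPUW} carried over transfer reducibility, and so settled the case of CAT(0) groups. Solvable groups were then treated by Farrell--Wu \cite{FW3} and, independently, by Kasprowski--Ullmann--Wegner--Winges \cite{KUWW}. Both proofs follow Wegner \cite{W} in merging the two methods into a third one, that of Dress--Farrell--Hsiang--Jones groups. The later treatment in \cite{BKW} takes the same route. We show that the third method is not needed.

We recall the conjecture from \cite[Conjecture 7.1]{UW} and \cite[Section 2]{ELPUW}. Let $G$ be a discrete group and $\CF$ a family of subgroups. A free $G$-CW-complex $W$ determines a $G$-homology theory whose value on $G/H$ is the non-connective A-theory of $H\backslash W$. The group $G$ satisfies the \emph{Isomorphism Conjecture with coefficients with respect to $\CF$} if the assembly map
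\begin{equation}
H_*^G(E_{\CF}G;\BA^{-\infty}_W)\longrightarrow H_*^G(G/G;\BA^{-\infty}_W)\cong\pi_*\BA^{-\infty}(G\backslash W)
\end{equation}
is bijective in all degrees for every such $W$. When no family is named, we mean the virtually cyclic subgroups. The conjecture \emph{with coefficients and finite wreath products} asks the same of $G\wr F$ for all finite groups $F$.

\begin{thm}[\cite{FW3,KUWW}]\label{main}
Every solvable group satisfies the Isomorphism Conjecture in A-theory with coefficients and finite wreath products.
\end{thm}

For a non-zero algebraic number $w$, put $G_w=\BZ[w,\frac1w]\rtimes_w\BZ$. We deduce Theorem \ref{main} from the following result, which strengthens \cite[Proposition 4.2]{FW3} and its counterpart in \cite{KUWW}.

\begin{thm}\label{dfh}
Suppose that $w$ is not a root of unity, and let $F$ be a finite group. Then $G_w\wr F$ is a Dress--Farrell--Hsiang group with respect to its virtually abelian subgroups.
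\end{thm}

\begin{rem}
For algebraic integers $w$, the Farrell--Hsiang method was applied to $G_w$ in \cite{BFL,FW1,FW2}. In \cite{FW2} the group $\BZ[\frac16]\rtimes_{2/3}\BZ$ is singled out as one to which that argument does not directly apply. Wegner introduced the combined method in order to reach such groups.
\end{rem}

\begin{rem}
Hyper-elementary groups are Dress groups, so $G_w\wr F$ is also a Farrell--Hsiang group in the sense of \cite{BL}. With \cite[Theorem 1.2]{BL} and the facts collected in \cite[Section 2.3]{W} as input, our argument therefore also proves Wegner's theorem in K- and L-theory.
\end{rem}

Our proof rests on one observation. The group $G_w$ embeds in a group $\Gamma=\BZ[\frac1n]^d\rtimes\BZ$, which is a cocompact lattice in
\[
X=\Big(\BR\times\prod_{p\mid n}\BQ_p\Big)^d\rtimes\BZ .
\]
The Farrell--Hsiang method calls for contracting maps that are equivariant under the subgroups $\Gamma_q=q\BZ[\frac1n]^d\rtimes\BZ$, with $q$ a large prime. Division by $q$ takes $\Gamma_q$ onto $\Gamma$. It contracts the real coordinates, but not the $p$-adic ones. We multiply instead by $n^j/q$, where $1\ll n^j\ll q$. Since $n$ is a unit of $\BZ[\frac1n]$, this still takes $\Gamma_q$ onto $\Gamma$, and it contracts the real and the $p$-adic coordinates at once. All that remains is to find a cover of $X$ that is long in the $\BZ$-direction, and this can be done by hand. The argument replaces the combined transfer, the homotopy coherent actions, the flow spaces over products of trees and the ideal theory of the earlier proofs.

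The plan of pulling back a long cover along a rescaling comes from \cite{BFL,FW1,FW2}. Our cover is an elementary instance of the long thin covers of \cite{B,BLR,KR}. It is built by the greedy procedure of those papers, which is also familiar from Krieger's marker lemma \cite{Kr}. The use of several primes to control Dress subgroups is taken from \cite{FW3,KUWW}, and the reduction to $G_w$ is a variant of those in \cite{FL,W}. We prove all of these steps. The only facts about A-theory that we quote are Theorems \ref{criterion} and \ref{inherit}, on which the earlier proofs also rely.

In Section \ref{sec-dfh} we state these two theorems and express the Dress--Farrell--Hsiang condition in terms of covers. Section \ref{sec-covers} constructs covers for the subgroups $\Gamma_q$. Section \ref{sec-dress} treats the Dress subgroups of finite quotients of $\Gamma$. The two theorems above are proved in Section \ref{sec-proof}.

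Throughout, $\FJ$ denotes the class of groups that satisfy the Isomorphism Conjecture in A-theory with coefficients and finite wreath products.

\section{Dress--Farrell--Hsiang groups}\label{sec-dfh}

In this section we recall the criterion of Ullmann and Winges. We then give a sufficient condition for it that passes easily to subgroups and finite wreath products.

\subsection{Known results}

\begin{defn}\label{dress}
A \emph{Dress group} is a finite group $D$ with subgroups $D_1\lhd D_2\lhd D$ such that $D_1$ is a $p_1$-group, $D_2/D_1$ is cyclic and $D/D_2$ is a $p_2$-group, for some primes $p_1,p_2$.
\end{defn}

Subgroups and quotients of Dress groups are Dress groups. For a prime $q\ne p_1,p_2$, a Sylow $q$-subgroup of $D$ lies in $D_2$ and meets $D_1$ trivially, so it is cyclic.

Simplicial complexes carry the $\ell^1$-metric $d^{\ell^1}$ in barycentric coordinates.

\begin{defn}[{\cite[Definition 7.3]{UW}}]
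Let $G$ have a finite symmetric generating set $S$. It is a \emph{Dress--Farrell--Hsiang group with respect to $\CF$} if there is an $N$ with the following property. For each $\epsilon>0$ there is an epimorphism $\pi\colon G\to Q$ onto a finite group such that, for each Dress subgroup $D\le Q$ and $H=\pi^{-1}(D)$, there are
\begin{itemize}
\item an $H$-simplicial complex $E$ of dimension at most $N$ with isotropy groups in $\CF$, and
\item an $H$-map $\phi\colon G\to E$ with $d^{\ell^1}(\phi(g),\phi(gs))\le\epsilon$ for all $g\in G$ and $s\in S$.
\end{itemize}
\end{defn}

\begin{thm}[{\cite[Theorem 7.4 and Proposition 11.2]{UW}}]\label{criterion}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item A Dress--Farrell--Hsiang group with respect to $\CF$ satisfies the Isomorphism Conjecture with coefficients with respect to $\CF$.
\item Let $\CF$ contain the virtually cyclic subgroups of $G$. If $G$ satisfies the conjecture with coefficients with respect to $\CF$, and every member of $\CF$ satisfies the conjecture with coefficients, then so does $G$.
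\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{ELPUW}}]\label{inherit}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The class $\FJ$ contains the CAT(0) groups.
\item It is closed under subgroups, overgroups of finite index, and directed colimits with arbitrary structure maps.
\item Let $1\to K\to G\to Q\to1$ be exact. If $K$, $Q$ and the preimages of all infinite cyclic subgroups of $Q$ lie in $\FJ$, then $G\in\FJ$.
\end{enumerate}
\end{thm}

Finitely generated abelian groups are CAT(0) groups. Hence, by (i) and (ii), all virtually abelian groups lie in $\FJ$.

\subsection{Covers}

\begin{defn}
Let $H$ be a subgroup and $S$ a finite subset of a group $G$, and let $N\in\BN$. An \emph{$(H,S,N)$-cover} of $G$ is a family $(U_i)_{i\in I}$ of subsets of $G$, indexed by an $H$-set $I$ with abelian stabilizers, such that
\begin{enumerate}[label=(C\arabic*)]
\item $hU_i=U_{hi}$ for all $h\in H$ and $i\in I$;
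\item each $g\in G$ lies in $U_i$ for at most $N$ indices $i$;
\item for each $g\in G$ there is an index $i$ with $gS\subset U_i$.
\end{enumerate}
We call $G$ \emph{Dress coverable} if there is an $N$ with the following property. For each finite $S\subset G$ there is a homomorphism $\pi\colon G\to Q$ to a finite group such that $G$ has a $(\pi^{-1}(D),S,N)$-cover for every Dress subgroup $D\le Q$.
\end{defn}

A cover for $H$ is also a cover for every subgroup of $H$. Its left translate by $g\in G$ is a cover for $gHg^{-1}$.

\begin{lem}\label{nerve}
A finitely generated Dress coverable group $G$ is a Dress--Farrell--Hsiang group with respect to its virtually abelian subgroups.
\end{lem}

\begin{proof}
Fix a finite symmetric generating set $S$, and let $B_r$ be the ball of radius $r$ about $1$ in the word metric. Given $\epsilon>0$, take an integer $R\ge4N/\epsilon$. Choose $\pi$ for the finite set $B_{R+1}$, and replace $Q$ by the image of $\pi$. Let $H$ be the preimage of a Dress subgroup, and let $(U_i)_{i\in I}$ be an $(H,B_{R+1},N)$-cover.

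Let $E$ be the complex with one vertex $[\sigma]$ for each non-empty $\sigma\subset I$ with $|\sigma|\le N$, and with the chains under inclusion as simplices. Then $\dim E<N$, and an element of $H$ that preserves a simplex fixes it pointwise. Each isotropy group preserves a finite non-empty subset of $I$, so it is virtually abelian.

Put $\sigma_r(g)=\{i\in I\mid gB_r\subset U_i\}$. By (C2) and (C3), the chain
\[
\sigma_0(g)\supset\sigma_1(g)\supset\dots\supset\sigma_{R+1}(g)
\]
consists of non-empty sets with at most $N$ elements. Thus $\phi(g)=\frac1R\sum_{r=1}^R[\sigma_r(g)]$ defines an $H$-map $G\to E$. For $s\in S$ and $1\le r\le R$ we have $\sigma_{r+1}(g)\subset\sigma_r(gs)\subset\sigma_{r-1}(g)$. The chain has fewer than $N$ strict inclusions, so $\sigma_r(gs)=\sigma_r(g)$ for all but at most $2N$ values of $r$. Hence $d^{\ell^1}(\phi(g),\phi(gs))\le4N/R\le\epsilon$.
\end{proof}

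\subsection{Finite wreath products}
Compare \cite[Section 2.3]{W} for the next lemma.

\begin{lem}\label{closure}
Dress coverability passes to subgroups, finite direct products and overgroups of finite index. In particular, it passes from $G$ to $G\wr F$ for every finite group $F$.
\end{lem}

\begin{proof}
For a subgroup, restrict $\pi$ and intersect the members of each cover with the subgroup.

For $G_1\times G_2$, choose $\pi_1$ and $\pi_2$ for the two projections of $S$, and use $\pi_1\times\pi_2$. A Dress subgroup of $Q_1\times Q_2$ lies in the product of its two projections, which are Dress groups. The products $U_i\times U'_j$ of the corresponding covers form a cover with constant $N_1N_2$.

Now let $G$ be Dress coverable and of finite index in $G'$, and let $S\subset G'$ be finite. Choose a set $T$ of representatives for $G\backslash G'$. Define the $G$-map $\rho\colon G'\to G$ by $\rho(g\tau)=g$ for $g\in G$ and $\tau\in T$. Choose $\pi\colon G\to Q$ for the finite set $\rho(TS)$, and let $K\le\ker\pi$ be a normal subgroup of finite index in $G'$. We use the quotient map $G'\to G'/K$.

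Let $H/K$ be a Dress subgroup of $G'/K$, and put $H_0=H\cap G$. Then $\pi(H_0)$ is a subquotient of $H/K$, hence a Dress group. So $G$ has an $(H_0,\rho(TS),N)$-cover $(U_i)_{i\in I}$. Consider the sets
\[
h\rho^{-1}(U_i),\qquad [h,i]\in H\times_{H_0}I .
\]
The stabilizers of the index set are conjugate to those of $I$, and (C1) is clear. Condition (C2) holds with the constant $[G':G]N$, since $[H:H_0]\le[G':G]$. Condition (C3) follows from $\rho(g\tau S)\subset g\rho(TS)$.
\end{proof}

\section{Covers for congruence subgroups}\label{sec-covers}

In this section we construct covers of $\Gamma$ that are invariant under $\Gamma_q$. We obtain them by rescaling a single cover of $X$.

\subsection{The groups $\Gamma$ and $X$}
Fix integers $n\ge2$ and $d\ge1$, and a matrix $M\in GL_d(\BZ[\frac1n])$ with no root of unity among its eigenvalues. Put
\[
A=\BZ[\tfrac1n]^d,\qquad V=\Big(\BR\times\prod_{p\mid n}\BQ_p\Big)^d,\qquad \Gamma=A\rtimes_M\BZ,\qquad X=V\rtimes_M\BZ .
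\]
The multiplication is $(v,j)(v',k)=(v+M^jv',j+k)$. The group $V$ is locally compact and second countable, and $GL_d(\BQ)$ acts on it by continuous automorphisms. The diagonally embedded subgroup $A$ is closed, discrete and cocompact in $V$. We regard $V$ as an open subgroup of $X$, and let $\Gamma$ act on $V$ by $(a,k)v=a+M^kv$.

For an integer $L\ge1$ put
\begin{align*}
T_L&=\{(0,k)\in X\mid |k|\le L\},\\
P&=\{v\in V\mid M^kv-v\in A\text{ for some }1\le k\le L\}.
\end{align*}
The set $P$ is $\Gamma$-invariant. The matrices $M^k-1$ are invertible over $\BQ$, so $P\subset c^{-1}A$ for some integer $c\ge1$. Note that $c^{-1}A$ is again a discrete subgroup of $V$.

\subsection{Long covers}

\begin{lem}\label{marker}
There are $A$-invariant open sets $W_0,\dots,W_d\subset V$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $W_e\cap M^kW_e=\emptyset$ for all $e$ and $1\le k\le L$;
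\item each point of $V\setminus P$ lies in $M^kW_e$ for some $e$ and some $|k|\le L$.
\end{enumerate}
\end{lem}

\begin{proof}
For $v\in V$, let $\langle v\rangle\subset\BR$ be the $\BQ$-span of $1$ and the $d$ real coordinates of $v$. It has dimension at most $d+1$ and depends only on the $\Gamma$-orbit of $v$. Choose real numbers $c_0,\dots,c_d$ such that $1,c_0,\dots,c_d$ are linearly independent over $\BQ$. The sets
\[
Z_e=\{v\in V\mid c_e\notin\langle v\rangle\},\qquad 0\le e\le d,
\]
are then $\Gamma$-invariant and cover $V$.

Fix $e$. Call an open set $O\subset V$ \emph{clean} if it is $A$-invariant and $\overline O\cap Z_e\subset O$. If $O$ and $O'$ are clean, then so are $M^{\pm1}O$ and $O\setminus\overline{O'}$.

By a \emph{box} we mean a product of $d$ bounded open intervals with endpoints in $c_e+\BQ$ and a compact open subset of $\prod_{p\mid n}\BQ_p^d$. The boxes form a basis of the topology of $V$. The boundary of a box $B$ misses $Z_e$, and the closure of $A+B$ is $A+\overline B$. So $A+B$ is clean.

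Let $v\notin P$. Since $A$ is closed, every small enough box $B$ around $v$ satisfies $(M^kB-B)\cap A=\emptyset$ for $1\le k\le L$. By second countability, $V\setminus P$ is therefore covered by clean sets $O_1,O_2,\dots$ with $O_r\cap M^kO_r=\emptyset$ for $1\le k\le L$. Define inductively
\[
Y_r=O_r\setminus\bigcup_{s<r}\ \bigcup_{|k|\le L}M^k\overline{Y_s},
\qquad\text{and put}\qquad W_e=\bigcup_rY_r .
\]
Each $Y_r$ is clean. For $1\le|k|\le L$ we have $Y_r\cap M^kY_s=\emptyset$, by construction if $s<r$ and by the choice of $O_r$ if $s=r$. This gives (i).

Finally let $v\in Z_e\setminus P$, say $v\in O_r$. If $v\notin Y_r$, then $v\in M^k\overline{Y_s}$ for some $s<r$ and $|k|\le L$. As $M^kY_s$ is clean, $v\in M^kY_s$. This gives (ii).
\end{proof}

\begin{prop}\label{long}
For every $L\ge1$, the group $X$ has a $(\Gamma,T_L,4d+5)$-cover by open sets.
\end{prop}

\begin{proof}
Choose an open neighborhood $B$ of $0$ in $V$ so small that the sets $x+B$, $x\in P$, are pairwise disjoint. With $W_e$ as in Lemma \ref{marker}, define
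\begin{align*}
U_x&=\{(v,j)\in X\mid v\in x+M^jB\} &&(x\in P),\\
U_{e,m}&=\{(v,j)\in X\mid v\in M^mW_e,\ |j-m|\le2L\} &&(0\le e\le d,\ m\in\BZ).
\end{align*}

For $g=(a,k)\in\Gamma$ we have $gU_x=U_{gx}$ and $gU_{e,m}=U_{e,m+k}$, which is (C1). The stabilizer of $x\in P$ meets $A$ trivially, so it is cyclic. The stabilizer of the index $(e,m)$ is $A$.

The sets $U_x$ are pairwise disjoint, because $M^jP=P$ for all $j$. Fix $e$ and $(v,j)$. The integers $m$ with $(v,j)\in U_{e,m}$ lie in an interval of length $4L$. By Lemma \ref{marker}(i), any two of them differ by more than $L$, so there are at most four. Thus (C2) holds with the constant $4(d+1)+1$.

The set $(v,j)T_L$ consists of the points $(v,j')$ with $|j'-j|\le L$. If $v\in P$, it lies in $U_v$. Otherwise Lemma \ref{marker}(ii), applied to $M^{-j}v$, gives $e$ and $m$ with $v\in M^mW_e$ and $|m-j|\le L$. Then $(v,j)T_L\subset U_{e,m}$. This proves (C3).
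\end{proof}

\subsection{Rescaling}
For a prime $q\nmid n$, let $\Gamma_q=qA\rtimes_M\BZ\le\Gamma$.

\begin{prop}\label{rescale}
Let $S\subset\Gamma$ be finite. For all sufficiently large primes $q$, the group $\Gamma$ has a $(\Gamma_q,S,4d+5)$-cover.
\end{prop}

\begin{proof}
Choose $L\ge1$ with $|k|\le L$ for all $(a,k)\in S$, and let $(U_i)_{i\in I}$ be the cover from Proposition \ref{long}. The sets $\{x\in X\mid xT_L\subset U_i\}$ are open, cover $X$, and are permuted by $\Gamma$. Moreover $X=\Gamma C$ for a compact set $C\subset V$. Lebesgue's lemma for $C$ therefore gives a neighborhood $O$ of $0$ in $V$ such that
\begin{equation}\label{lebesgue}
\text{for each }x\in X\text{ there is an }i\in I\text{ with }xOT_L\subset U_i .
\end{equation}

For a prime $q\nmid n$, let $u$ be the largest power of $n$ with $u\le\sqrt q$, and put $\lambda=u/q$. Then $|\lambda|\le q^{-1/2}$ in $\BR$, and $|\lambda|_p=|u|_p$ for each $p\mid n$. All these absolute values tend to $0$ as $q\to\infty$. So for large $q$ we have $\lambda a\in O$ for all $(a,k)\in S$. The injective homomorphism
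\[
\theta\colon\Gamma\to X,\qquad\theta(a,k)=(\lambda a,k),
\]
then satisfies $\theta(S)\subset OT_L$. Since $\lambda qA=uA=A$, it maps $\Gamma_q$ isomorphically onto $\Gamma$.

Let $\Gamma_q$ act on $I$ through $\theta$. The sets $\theta^{-1}(U_i)$ inherit (C1) and (C2). They satisfy (C3) by \eqref{lebesgue}, because $\theta(gS)\subset\theta(g)OT_L$.
\end{proof}

\section{Dress subgroups}\label{sec-dress}

We keep the notation of Section \ref{sec-covers}. In this section we show that $\Gamma$ is Dress coverable. The only property of Dress groups that matters is that their Sylow subgroups are cyclic for all but two primes.

\begin{lem}\label{dichotomy}
Given $L,q_0\in\BN$, there is a homomorphism $\pi\colon\Gamma\to Q$ to a finite group such that the preimage $H$ of any Dress subgroup has one of the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H\le A\rtimes\ell\BZ$ for some $\ell\ge2L$;
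\item $H$ is conjugate to a subgroup of $\Gamma_q$ for some prime $q\ge q_0$ with $q\nmid n$.
\end{enumerate}
\end{lem}

\begin{proof}
The determinants $\det(1-M^\ell)$ are non-zero. So we can choose distinct primes $q_1,q_2,q_3>\max\{n,2L,q_0\}$ such that $1-M^\ell$ is invertible on each $A/q_iA$ for $1\le\ell<2L$. Put $r=q_1q_2q_3$, let $m_0$ be the order of $M$ on the finite group $A/rA$, and put $m=rm_0$. Let $\pi$ be the projection onto
\[
Q=A/rA\rtimes_M\BZ/m\BZ .
\]
For $x\in Q$, the power $x^{m_0}$ lies in $A/rA\times m_0\BZ/m\BZ$, an abelian group of exponent $r$. Hence $x^m=1$.

Let $D\le Q$ be a Dress subgroup and $H=\pi^{-1}(D)$. The image of $H$ in $\BZ$ is $\ell\BZ$ for a positive divisor $\ell$ of $m$. If $\ell\ge2L$, then (i) holds. So assume $\ell<2L$.

Choose $q\in\{q_1,q_2,q_3\}$ such that the Sylow $q$-subgroups of $D$ are cyclic. Their order then divides $m$. On the other hand,
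\[
|D|=|D\cap A/rA|\cdot m/\ell\qquad\text{and}\qquad q\nmid\ell .
\]
Therefore $|D\cap A/rA|$ is prime to $q$. So $D\cap A/rA$ has trivial image in the $q$-group $A/qA$, which means that $H\cap A\subset qA$.

The group $H$ is generated by $H\cap A$ and one element $(a,\ell)$. Choose $b\in A$ with $a+(1-M^\ell)b\in qA$. Conjugation by $(b,0)$ fixes $H\cap A$ and takes $(a,\ell)$ to $(a+(1-M^\ell)b,\ell)\in\Gamma_q$. Thus (ii) holds.
\end{proof}

\begin{thm}\label{coverable}
The group $\Gamma$ is Dress coverable, with $N=4d+5$.
\end{thm}

\begin{proof}
Let $S\subset\Gamma$ be finite. Choose $L\ge1$ with $|k|\le L$ for all $(a,k)\in S$, and choose $q_0$ such that Proposition \ref{rescale} applies to all primes $q\ge q_0$. Take $\pi$ from Lemma \ref{dichotomy}, and let $H$ be the preimage of a Dress subgroup.

In case (i), the sets $\{(a,j)\in\Gamma\mid|j-m|\le\ell\}$, indexed by $m\in\ell\BZ$, form an $(H,S,3)$-cover with stabilizers $H\cap A$. In case (ii), a translate of the cover from Proposition \ref{rescale} is an $(H,S,4d+5)$-cover.
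\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

We first reduce Theorem \ref{main} to the groups $G_w$. The next lemma is known; see \cite[Section 4]{FL} and \cite[Section 3]{KUWW}.

\begin{lem}\label{lamplighter}
For every cyclic group $C$, the restricted wreath product $C\wr\BZ$ lies in $\FJ$.
\end{lem}

\begin{proof}
Write $C=\BZ/c\BZ$ with $c\ge0$. Then $C\wr\BZ$ is the directed colimit of the groups
\[
E_k=\langle a,t\mid a^c=1,\ [a,t^iat^{-i}]=1\text{ for }1\le i\le k\rangle,\qquad k\ge1 .
\]
The group $E_k$ is the HNN extension of $C^{k+1}$ that shifts the first $k$ factors to the last $k$ factors. If $C$ is finite, $E_k$ acts properly and cocompactly on its Bass--Serre tree. If $C=\BZ$, it is the fundamental group of a flat torus $T^{k+1}$ with a cylinder $T^k\times[0,1]$ attached isometrically along two coordinate subtori. This compact space is non-positively curved by the gluing theorem \cite[Proposition II.11.13]{BH}. In both cases $E_k$ is a CAT(0) group, and Theorem \ref{inherit} applies.
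\end{proof}

\begin{lem}\label{reduction}
Suppose that $G_w\in\FJ$ for every non-zero algebraic number $w$ that is not a root of unity. Then every solvable group lies in $\FJ$.
\end{lem}

\begin{proof}
Apply Theorem \ref{inherit}(iii) to the last non-trivial term of the derived series, and use induction on the derived length. This reduces us to groups $K\rtimes\BZ$ with $K$ abelian. Here $K$ is a module over $\Lambda=\BZ[t,t^{-1}]$. By passing to colimits, we may assume that this module is finitely generated.

Let $K'\subset K$ be a submodule such that $K'\rtimes\BZ$ and $(K/K')\rtimes\BZ$ lie in $\FJ$. Consider an infinite cyclic subgroup of $(K/K')\rtimes\BZ$, with generator $(x,k)$. Its preimage in $K\rtimes\BZ$ is abelian if $k=0$. Otherwise it is isomorphic to $K'\rtimes k\BZ\le K'\rtimes\BZ$. Hence $K\rtimes\BZ\in\FJ$ by Theorem \ref{inherit}.

Since $\Lambda$ is Noetherian, $K$ has a finite filtration with quotients of the form $\Lambda/\mathfrak p$, where $\mathfrak p$ is a prime ideal \cite[Theorem 6.4]{M}. So we may assume that $K=\Lambda/\mathfrak p$. Let $w$ be the image of $t$ in this integral domain. There are three cases.
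\begin{itemize}
\item If $w$ is transcendental over the prime field, then $K\rtimes\BZ$ is $\BZ\wr\BZ$ or $\BF_p\wr\BZ$, and Lemma \ref{lamplighter} applies.
\item If $w$ is a root of unity, then $K\rtimes\BZ$ is virtually abelian. This includes the case that $w$ is algebraic over $\BF_p$.
\item Otherwise $w$ is an algebraic number that is not a root of unity, and $K\rtimes\BZ=G_w$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{dfh}]
Identify $\BQ(w)$ with $\BQ^d$ through the basis $1,w,\dots,w^{d-1}$, and let $M$ be the matrix of multiplication by $w$. Its eigenvalues are the conjugates of $w$, so none of them is a root of unity. Choose $n\ge2$ such that $M$ and $M^{-1}$ have entries in $\BZ[\frac1n]$. Then $A=\BZ[\frac1n]^d$ contains $\BZ[w,\frac1w]$, so $G_w\le\Gamma$.

By Theorem \ref{coverable} and Lemma \ref{closure}, the group $G_w\wr F$ is Dress coverable. It is finitely generated, because $(1,0)$ and $(0,1)$ generate $G_w$. Lemma \ref{nerve} now gives the result.
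\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $w$ be a non-zero algebraic number that is not a root of unity, and let $F$ be a finite group. By Theorems \ref{dfh} and \ref{criterion}(i), the group $G_w\wr F$ satisfies the conjecture with coefficients with respect to its virtually abelian subgroups. These subgroups lie in $\FJ$, so $G_w\wr F$ satisfies the conjecture with coefficients by Theorem \ref{criterion}(ii). As $F$ was arbitrary, $G_w\in\FJ$. By Lemma \ref{reduction}, every solvable group lies in $\FJ$.
\end{proof}

\end{document}
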